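\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}

\vspace*{2.0cm}
\centerline{\Large\bf A Tension Bound for Static Charged Branes}
\vspace*{3.0cm}
\centerline{\bf ABSTRACT} \vspace*{1cm}
In this note, we bound the tension of static charged branes in
$D=n+p+2$ dimensions without assuming any spatial symmetry or any
particular topology of the interior. Under the strong energy condition,
which holds for form fields and dilatons, the tension along each circle
at infinity obeys $\mathcal T\le M-TS+\mathcal A/4G$. Here $\mathcal A$
is the redshifted area of any codimension-two surface outside of which
the circle coordinate can be defined. The bound is saturated by the
nonextremal $M2$- and $M5$-branes and by charged Kaluza-Klein bubbles.
When there is no bubble, we prove that saturation forces translational
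symmetry of the metric, so a nonuniform charged brane has strictly less
tension than $M-TS$. We also obtain restrictions on the regular interiors
that the singular brane solutions with $p$ tensions can have.

\end{titlepage}

\section{Introduction}

A static brane wrapped on a torus is seen from far away through its
mass, its charges and its tensions. For the standard black branes
\cite{HS,DLP} these quantities are not independent. In \cite{Yun} the
field equations were integrated for dyonic branes with spherical and
translational symmetry, and the horizon was found to be regular for only
one value of the tension. The case of $p$ different tensions and the
role of the singular solutions were left open there. More general
solutions with these symmetries are reviewed in \cite{IM}, and the extra
parameters of charged branes were shown to produce naked singularities
in \cite{GLC}. The uniqueness theorem of \cite{GIS} dispenses with
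spherical symmetry but keeps the translations.

Translational symmetry is what fixes the tension. Let $\mathcal T$ be
the tension along a circle multiplied by the length of that circle. For
vacuum solutions that are invariant along the circle, the two Smarr
relations of \cite{KRT} combine into $\mathcal T=M-TS+\mathcal A/4G$,
where $\mathcal A$ is the area of the Kaluza-Klein bubbles. Relations of
this kind with gauge fields are given in \cite{YN}. They all come from
the Komar integral of a spacelike Killing vector. However, there are
regular static branes which are not invariant along the circle, both
neutral \cite{Gubser} and charged \cite{MK}, and less is known about
their tension. Positivity was studied with spinors in \cite{Traschen,SIT}.
For neutral solutions, Harmark and Obers \cite{HOreview} gave bounds on
$\mathcal T/M$ and observed that the known solutions with more tension
than the uniform string all contain bubbles. Conditional constraints on
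the nonuniformity of neutral strings were obtained in \cite{APW}.

In this paper we show that, once the symmetry is dropped, the Smarr
relation survives as the inequality
\begin{equation}
\label{intro}
\mathcal T\le M-TS+\frac{\mathcal A}{4G},
\end{equation}
for arbitrary charges and arbitrary topology. We also determine the case
of equality when there is no bubble. Our concern is with charged
solutions. A neutral solution has a Ricci-flat Euclidean section, where
one can apply the Bochner formula to harmonic one-forms in the manner of
\cite{Minerbe}. That argument fails for a charged brane, whose Ricci
curvature is negative along the brane. We use instead a regularized
foliation by minimal hypersurfaces. It provides a vector field of length
at most one, so that the negative curvature can be compensated by the
time component of the Ricci tensor. The underlying identity is related
to the second variation of area, as used in \cite{SY}, and the
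regularization is of the type used in \cite{ES}. For the case of
equality we borrow the kinetic description of unit vector fields
\cite{JOP,BI} and adapt known arguments for totally geodesic foliations
\cite{Zeghib,BH}.

The paper is arranged as follows. Section 2 describes the class of
solutions, and the bound is derived in section 3. In section 4 we study
the solutions which saturate it. Section 5 applies the results to dyonic
branes with $p$ tensions, and section 6 contains the discussions.

\section{Static Branes with Tension}

Consider the following action in $D=n+p+2$ dimensions ($n\ge2$,
$p\ge1$),
\begin{equation}
\label{action}
I=\frac{1}{16\pi G}\int d^Dx\,\sqrt{-g}\,
\bigg[\mathcal R-\sum_A\frac{(F^A)^2}{2\,q_A!}\bigg],
\end{equation}
where $F^A$ is a $q_A$-form field strength, $1\le q_A\le D-1$. The theory
of \cite{Yun} has $q_A=p+2$ and $q_A=n$. If a $q$-form has electric and
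magnetic parts $\mathcal E$ and $\mathcal B$ with respect to a unit
timelike vector, it contributes
\begin{equation}
\frac{(D-1-q)|\mathcal E|^2+(q-1)|\mathcal B|^2}{2(D-2)}\ge0
\end{equation}
to the Ricci curvature along that vector. Hence the strong energy
condition holds. Dilaton couplings and Chern-Simons terms do not alter
this, so eleven-dimensional supergravity and the massless type II
theories are included. No other property of the matter enters sections
3 and 4.

We take a general static metric,
\begin{equation}
ds^2=-N^2dt^2+g,
\end{equation}
where $g$ is a smooth metric on a connected manifold $\Sigma$ of
dimension $n+p+1$, with derivative $\nabla$ and Laplacian $\Delta$. The
spacetime Ricci tensor has no mixed components. Along the unit normal
and along a spatial vector $Y$ it is
\begin{equation}
\label{ricci}
R_{00}=\frac{\Delta N}{N},\qquad
R(Y,Y)=\mathrm{Ric}_g(Y,Y)-\frac{\nabla^2N(Y,Y)}{N}.
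\end{equation}
The strong energy condition reads
\begin{equation}
\label{sec}
R_{00}+R(Y,Y)\ge0\qquad\mbox{for all }|Y|\le1.
\end{equation}

We call the solution \emph{regular} if it has the following two
properties. First, $N>0$ in the interior of $\Sigma$, and the boundary is
a possibly empty union of compact nondegenerate horizons $H$. This means
that in Gaussian coordinates $g=d\ell^2+g_\ell$ near $H$, the metric
$g_\ell$ is smooth and even in $\ell$, the function $N$ is smooth and odd,
and $\partial_\ell N=\kappa_H$ is a positive constant on $H$. The surface
gravities need not be equal. If $A_H$ is the area of $H$, we write
\begin{equation}
TS=\sum_H\frac{\kappa_HA_H}{8\pi G}.
\end{equation}
Second, outside a compact set $\Sigma$ is the product of the region
$r=|x|>r_0$ of $\mathbb R^{n+1}$ with a flat torus $T^p$ of volume $V$.
In this end
\begin{equation}
\label{asym}
\begin{gathered}
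N^2=1-\frac{c_t}{r^{n-1}}+o(r^{1-n}),\qquad g=\bar g+o(r^{1-n}),\\
\bar g=\bar g_{\alpha\beta}(x)\,dx^\alpha dx^\beta
+\Big(\delta_{ij}+\frac{c_{ij}}{r^{n-1}}\Big)dz^idz^j,\qquad
\bar g_{\alpha\beta}=\delta_{\alpha\beta}+O(r^{1-n}),
\end{gathered}
\end{equation}
with constant $c_t$ and $c_{ij}$. First and second derivatives of the
error terms fall off faster by one and two powers of $r$.

The mass and the tensions, both integrated over the torus, are the usual
asymptotic charges (see \cite{HOtension,HOreview}),
\begin{equation}
M=\frac{\Omega_nV}{16\pi G}\,(nc_t-\mathrm{tr}\,c),\qquad
\mathcal T_{ij}=\frac{\Omega_nV}{16\pi G}
\big[(c_t-\mathrm{tr}\,c)\,\delta_{ij}-(n-1)c_{ij}\big],
\end{equation}
where $\Omega_n$ is the volume of the unit $S^n$. Choose a unit vector
$v$ such that $z=v_iz^i$ is a circle coordinate on the torus, so that its
periods form a group $L\mathbb Z$. Such vectors are dense in the unit
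sphere. With $\mathcal T=\mathcal T_{ij}v^iv^j$ and $c_z=c_{ij}v^iv^j$ we
have
\begin{equation}
\label{diff}
8\pi G\,(M-\mathcal T)=\frac{n-1}{2}\,\Omega_nV\,(c_t+c_z).
\end{equation}

Since there may be no Killing vector along $z$, bubbles have to be
defined topologically. Let $B\subset\Sigma$ be a compact submanifold of
codimension two, transverse to the horizons, with
$\partial B=B\cap\partial\Sigma$. We call $B$ a \emph{bubble surface} for
$z$ if there is a smooth map
\begin{equation}
u_0:\Sigma\setminus B\to\mathbb R/L\mathbb Z
\end{equation}
which equals $z$ for large $r$. Increasing $r_0$, we take $u_0=z$ for
$r\ge r_0$. A bubble surface always exists: extend $e^{2\pi iz/L}$ to a
generic complex function on $\Sigma$ and take its zero set. If $B$ can be
chosen empty, we say that there is \emph{no bubble} along $z$. The
redshifted area of $B$ is
\begin{equation}
\mathcal A(B)=\int_BN .
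\end{equation}

It will be convenient to treat horizon points as interior points. Let
$\hat N=N$ outside thin collars of the horizons. In the collar of $H$,
let $\hat N/N$ be a smooth positive function of $N$ which equals
$1/\kappa_H$ near $H$. Then
\begin{equation}
\hat g=\hat N^2d\tau^2+g,\qquad\tau\sim\tau+2\pi,
\end{equation}
is a smooth complete metric on a manifold $X$ without boundary, in which
the $\tau$ circle closes off at the horizons. The measure
$N\,dV_g\,d\tau/2\pi$ has a smooth positive density on $X$. We identify
functions on $\Sigma$ with $\tau$-independent functions on $X$.

\section{Tension Bound for Charged Branes}

Let $Z$ be a vector field on $\Sigma$, smooth up to the horizons, with
$\nabla\cdot(NZ)=0$. Commuting derivatives gives
\[
\nabla\cdot\nabla_ZZ=\nabla_aZ^b\nabla_bZ^a
+Z\cdot\nabla(\nabla\cdot Z)+\mathrm{Ric}_g(Z,Z).
\]
Substituting $\nabla\cdot Z=-Z\cdot\nabla\log N$ and using (\ref{ricci}),
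we find
\begin{equation}
\label{local}
\nabla\cdot(N\nabla_ZZ)=N\big[\mathcal Q+R(Z,Z)\big],\qquad
\mathcal Q=\nabla_aZ^b\nabla_bZ^a+(Z\cdot\nabla\log N)^2 .
\end{equation}
Multiply by a compactly supported function $\chi$ and integrate by parts
twice. The horizons give no boundary terms, because $N$ vanishes there.
After adding $\chi NR_{00}=\chi\Delta N$ to both sides we obtain
\begin{equation}
\label{master}
\int N\chi\,\big[\mathcal Q+R_{00}+R(Z,Z)\big]
=\int\big[N\,\nabla^2\chi(Z,Z)+\chi\,\Delta N\big].
\end{equation}
The right-hand side contains no derivative of $Z$. We will construct a
field with $\mathcal Q\ge0$ and, in a limit, $|Z|\le1$, which points along
the circle at infinity.

\medskip\noindent\emph{The cutoff.}
Fix a bubble surface $B$. Let $\rho$ be the distance to $B$, defined
near $\partial B$ by extending $g$ and $B$ slightly past the horizons. We
take
\[
\chi=\eta(\rho)\,\zeta(r/\Lambda)
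\]
with $\Lambda$ large. The function $\zeta$ equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$, and that factor is set to $1$ outside the end. The function
$\eta$ vanishes near $0$ and equals $1$ for $\rho\ge\delta$. We choose
$\eta'\ge0$ to rise on $[0,\delta^2]$ to a maximum not exceeding
$2/\delta$ and to decrease afterwards. The positive part of $\eta''$ then
obeys $\int\rho\,\eta''_+\,d\rho\le2\delta$. If $B$ is empty we put
$\eta=1$.

\medskip\noindent\emph{The vector field.}
Let $\Omega\subset X$ be a smooth compact $\tau$-invariant domain which
avoids $B$, contains the support of $\chi$ in its interior, and ends at
$r=3\Lambda$. Its inner boundary is chosen independently of $\Lambda$. For
$\epsilon>0$ we minimize
\begin{equation}
\label{functional}
\int_\Omega N\,\Big(\sqrt{\epsilon^2+s^2}+\frac{\epsilon}{2}s^2\Big),
\qquad s=|\alpha|,\quad\alpha=du_0+dw,
\end{equation}
over all $w\in H^1(\Omega)$, with no boundary condition. The integrand is
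smooth and uniformly convex in $\alpha$, with bounded second derivatives.
Therefore a minimizer $\alpha$ exists, is unique, and is smooth in the
interior of $\Omega$ \cite{LU}. By uniqueness $w$ is independent of
$\tau$. Define
\begin{equation}
Z=Z'+\epsilon\alpha,\qquad Z'=\frac{\alpha}{\sqrt{\epsilon^2+s^2}},\qquad
P=|Z|=\frac{s}{\sqrt{\epsilon^2+s^2}}+\epsilon s .
\end{equation}
The Euler-Lagrange equation is
\begin{equation}
\label{EL}
\int_\Omega N\,Z\cdot dw'=0\qquad\mbox{for all }w'\in H^1(\Omega),
\end{equation}
and in particular $\nabla\cdot(NZ)=0$. Comparison with $w=0$ shows that
$\epsilon\int Ns^2$ stays bounded as $\epsilon\to0$. Hence $Z-Z'\to0$ in
$L^2(\Omega)$. Since $|Z'|<1$, we may replace $Z$ by $Z'$ in $R(Z,Z)$ and
in $\nabla^2\chi(Z,Z)$ in (\ref{master}), with an error that vanishes as
$\epsilon\to0$.

Where $s\ne0$, write $\alpha=se$ and $Z=Pe$. Let $K$ be the second
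fundamental form of the hypersurfaces orthogonal to $e$, let $\nabla^T$ be
the derivative along them, and put $a=\nabla_ee$. Because $\alpha$ is
closed, $a=\nabla^T\log s$. Splitting $\nabla Z$ into normal and
tangential blocks gives
\begin{equation}
\nabla_aZ^b\nabla_bZ^a=P^2|K|^2+(\nabla_eP)^2+2P\,a\cdot\nabla^TP .
\end{equation}
The function $P(s)$ is increasing and concave and vanishes at $0$, so
$0<sP'\le P$. It follows that
$P\,a\cdot\nabla^TP=(P/sP')|\nabla^TP|^2\ge|\nabla^TP|^2$, and
\begin{equation}
\label{Qbound}
\mathcal Q\ge P^2|K|^2+P^2(\nabla_e\log N)^2+|\nabla P|^2 .
\end{equation}
On the set $Z=0$ we have $\nabla Z=0$ almost everywhere, so this set plays
no role.

\medskip\noindent\emph{The direction of $Z$ at large $r$.}
Taking $w'=w$ in (\ref{EL}) and using $sP\ge s-\epsilon$, we have
\begin{equation}
\label{cal1}
\int_\Omega N\,Z\cdot du_0=\int_\Omega N\,sP\ge\int_\Omega N(s-\epsilon).
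\end{equation}
On each torus $\{x\}\times T^p$ in the end, the $\bar g$-unit normal
$\bar e$ to $z={\rm const}$ has constant components. Thus
$\int_{T^p}dw(\bar e)=0$, and
\[
\int_{T^p}|\alpha|_{\bar g}\ge\int_{T^p}\alpha(\bar e)
=\int_{T^p}|dz|_{\bar g}.
\]
By (\ref{asym}), passing from $\bar g$ to $g$ and inserting the factor $N$
on both sides costs a relative error $o(r^{1-n})$. Integrated against
$r^ndr$ up to $3\Lambda$ this is $o(\Lambda^2)$. The region outside the
end contributes a constant to $\int N|du_0|$. At fixed $\delta$ we
therefore have
\begin{equation}
\label{cal2}
\int_\Omega Ns\ge\int_\Omega N|du_0|-o(\Lambda^2),
\end{equation}
uniformly in $\epsilon$. Now $|du_0|-Z'\cdot du_0$ is nonnegative
everywhere. In the end it is at least $\frac12|dz|\,|Z'-e_0|^2$, where
$e_0=\nabla z/|\nabla z|$. So (\ref{cal1}) and (\ref{cal2}) give
\begin{equation}
\label{excess}
\limsup_{\epsilon\to0}\int_{r_0<r<3\Lambda}|Z'-e_0|^2=o(\Lambda^2).
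\end{equation}

\medskip\noindent\emph{The limit.}
There are three contributions to the right-hand side of (\ref{master}).
On the annulus $\Lambda<r<2\Lambda$ the Christoffel symbols are
$O(r^{-n})$, and the $x$ components of $e_0$ are $o(r^{1-n})$. Hence
\begin{equation}
\begin{gathered}
\nabla^2\chi=O(\Lambda^{-2}),\qquad
\nabla^2\chi(e_0,\cdot)=O(\Lambda^{-n-1}),\\
\nabla^2\chi(e_0,e_0)=-\frac{n-1}{2}\,\frac{c_z}{r^n}\,\partial_r\chi
+o(\Lambda^{-n-1}).
\end{gathered}
\end{equation}
Expand $Z'$ around $e_0$. By (\ref{excess}) the quadratic term integrates
to $o(1)$, and by the Schwarz inequality the linear term integrates to
$o(\Lambda^{(1-n)/2})$. What remains is
\begin{equation}
\label{outer}
\int_{\Lambda<r<2\Lambda}N\,\nabla^2\chi(Z',Z')
=\frac{n-1}{2}\,\Omega_nV\,c_z+o(1).
\end{equation}
Near $B$ we have $\nabla^2\rho\le(\rho^{-1}+C)\,g$, and the integral of $N$
over the tube of radius $\rho$ is
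$2\pi\rho\,[\mathcal A(B)+O(\rho)]$. Since $|Z'|<1$,
\begin{equation}
\label{inner}
\int_{\rho<\delta}N\,\nabla^2\chi(Z',Z')
\le\int_{\rho<\delta}N\Big[\eta''_++\eta'\Big(\frac1\rho+C\Big)\Big]
=2\pi\mathcal A(B)+O(\delta).
\end{equation}
Finally, the divergence theorem gives
\begin{equation}
\label{komar}
\int\chi\,\Delta N=\frac{n-1}{2}\,\Omega_nV\,c_t-8\pi G\,TS
+o(1)+O(\delta^2).
\end{equation}
Adding these and using (\ref{diff}), we arrive at
\begin{multline}
\label{deficit}
\limsup_{\epsilon\to0}\int N\chi\,\big[\mathcal Q+R_{00}+R(Z',Z')\big]\\
\le8\pi G\,(M-TS-\mathcal T)+2\pi\mathcal A(B)+O(\delta)+o(1).
\end{multline}
The left-hand side is nonnegative by (\ref{sec}) and (\ref{Qbound}). We
send first $\Lambda\to\infty$ and then $\delta\to0$, and obtain the bound.

\medskip\noindent{\bf Theorem 1.}
\emph{For every regular static solution obeying the strong energy
condition, every circle coordinate $z$ and every bubble surface $B$ for
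$z$,}
\begin{equation}
\label{bound}
\mathcal T\le M-TS+\frac{\mathcal A(B)}{4G}.
\end{equation}
\emph{If there is no bubble along any circle, then
$\mathcal T_{ij}\le(M-TS)\,\delta_{ij}$ as quadratic forms.}

\medskip
The last statement follows because the circle directions are dense.

\section{Branes with Maximal Tension}

Let us call a solution \emph{uniform along $z$} if $g$ has a
hypersurface-orthogonal Killing vector $\xi$ which preserves $N$, tends to
$\partial_z=v^i\partial_i$ at infinity, and satisfies
\begin{equation}
\label{null}
R_{00}+R(e,e)=0,\qquad e=\xi/|\xi|.
\end{equation}
For the action (\ref{action}), the left-hand side of (\ref{null}) is half
the sum of the squared norms of the contractions of the $F^A$ with the
null vector $N^{-1}\partial_t+e$. It vanishes when each field strength
either contains $dt\wedge dz$ or has no leg along $t$ and $z$. This is
the case for the charges of a brane extended along $z$.

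A uniform solution saturates (\ref{bound}), with $B$ the zero set of
$\xi$. This set is empty or has codimension two, since
$\xi\wedge d\xi=0$. To see the equality, put $Z=e$ in (\ref{master}). We
have $\nabla\cdot(Ne)=0$ and $\mathcal Q=0$, so the left-hand side
vanishes. The field $e$ is parallel along the geodesics orthogonal to it.
Following such a geodesic to infinity gives $e=e_0+O(r^{1-n})$, so
(\ref{excess}) and (\ref{outer}) hold for $e$. Near $B$ the vector $\xi$
rotates the normal planes, so $\nabla_e\rho=0$ and
$\nabla^2\rho(e,e)=\rho^{-1}+O(1)$. The inner contribution is then
$2\pi\mathcal A(B)+O(\delta)$, and equality follows.

In the rest of this section we prove the converse when there is no
bubble. Assume that $B$ is empty, that $\mathcal T=M-TS$, and that $N$ is
not constant. The last condition holds whenever there is a horizon or a
nonzero field strength with $2\le q_A\le D-2$. Since $\Delta N\ge0$, it
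implies $N<1$ everywhere, and by (\ref{komar}) also $c_t>0$.

By (\ref{deficit}) we can choose $\Lambda_m\to\infty$ and
$\epsilon_m\to0$ so that the fields of section 3 satisfy
\begin{equation}
\label{small}
\int_{r<\Lambda_m}N\,\big[\mathcal Q_m+R_{00}+R(Z'_m,Z'_m)\big]\to0,
\qquad
\frac{1}{\Lambda_m^2}\int_{r_0<r<\Lambda_m}(P_m-1)^2\to0,
\end{equation}
and $Z_m-Z'_m\to0$ in $L^2$. Put $f_m=\zeta(2r/\Lambda_m)(P_m-1)$. Then
(\ref{Qbound}) and (\ref{small}) give $\int N|\nabla f_m|^2\to0$. Hardy's
inequality holds in the end because $n+1\ge3$, and together with the
Poincar\'e inequality it shows that $P_m\to1$ in $L^2_{\rm loc}(X)$.

We now work on $(X,\hat g)$, and $K$ denotes the second fundamental form
in $X$. Its additional component is $\nabla_e\log\hat N$, so
(\ref{Qbound}) still gives $P^2|K|^2+|\nabla P|^2\le C\mathcal Q$.

\medskip\noindent\emph{Step 1. The form $\alpha_m$ has a fixed sign along
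most geodesics.}
On the unit tangent bundle of $X$ define the locally Lipschitz function
\[
\Psi_m(x,Y)=P_m^2\,\beta\big(e_m\cdot Y/\delta_m\big),\qquad
\beta(y)=\max(-1,\min(1,y)),
\]
with $\Psi_m=0$ where $Z_m=0$. Along the geodesic flow, the derivative of
$e\cdot Y$ is $K(Y,Y)+(e\cdot Y)(a\cdot Y)$. The unit vectors with
$|e\cdot Y|<\delta_m$ have measure $O(\delta_m)$, and
$P|a|\le|\nabla Z|$. Therefore
\begin{equation}
\int_{|Y|=1}|\dot\Psi_m|\le
C\big(P_m|\nabla P_m|+P_m^2|K_m|+\delta_mP_m|\nabla Z_m|\big).
\end{equation}
Choose $\delta_m\to0$ so fast that the integral of the last term over
$r<\Lambda_m$ tends to zero. Then $\dot\Psi_m\to0$ in $L^1_{\rm loc}$, while
$|\Psi_m|\to1$ locally in measure.

If $\alpha_m(\dot\gamma)$ vanishes somewhere on a geodesic segment
$\gamma$, so does $\Psi_m$, and the initial value of $|\Psi_m|$ is at most
$\int_\gamma|\dot\Psi_m|$. The geodesic flow preserves the Liouville
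measure. Hence, among the segments of a given length that start in a
given compact set, those on which $\alpha_m(\dot\gamma)$ has a zero have
measure tending to $0$.

\medskip\noindent\emph{Step 2. The limit is a totally geodesic foliation.}
Let $U$ be a small convex ball, on which $\alpha_m=du_m$. For a unit
vector $e$ at $x\in U$, define the half ball
\[
U(x,e)=\{y\in U:\ e\cdot\exp_x^{-1}y>0\}.
\]
By Step 1 there are numbers $\varepsilon_m\to0$ with the following
property. For all $x$ outside a set of measure $\varepsilon_m$, the sets
$\{u_m>u_m(x)\}$ and $U(x,e_m(x))$ differ in measure by less than
$\varepsilon_m$. Call these points good. Along a subsequence, the sets
$\{(x,e_m(x)):x\mbox{ good}\}$ converge in the Hausdorff sense. The limit
$\Gamma$ is closed and contains a vector over every point of $U$.

Superlevel sets of one function are nested, so any two half balls
belonging to $\Gamma$ are nested. Two different half balls at the same
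point are not nested. Thus $\Gamma$ is the graph of a continuous unit
field $e$, and $e_m\to e$ in measure.

Write $U_x=U(x,e(x))$ and let $y\in U$ lie on $\partial U_x$. If
$y'\in U_x$, nesting forces $U_{y'}\subset U_x$. If $y'$ is outside the
closure of $U_x$, it forces $U_{y'}\supset U_x$. Letting $y'\to y$ from
both sides gives $U_y=U_x$. So $\partial U_x$ is orthogonal to $e$ and is
ruled by the geodesics from each of its points, which means that it is
totally geodesic.

A diagonal subsequence defines $e$ on all of $X$. It is invariant under
$\partial_\tau$ and orthogonal to it. From (\ref{Qbound}) and
(\ref{small}) we obtain
\begin{equation}
\label{limit}
\nabla_eN=0,\qquad R_{00}+R(e,e)=0.
\end{equation}

The field $e$ is locally Lipschitz, as is usual for such foliations
\cite{Zeghib}. Indeed, distinct leaves do not meet, so two leaves through
nearby points are almost parallel graphs over a coordinate ball of fixed
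size. Both solve one system $\partial^2f=\mathcal G(x,f,\partial f)$ with
$\mathcal G$ Lipschitz. Their difference $d>0$ therefore obeys
$|\partial^2d|\le C(d+|\partial d|)$, and it can stay positive only if
$|\partial d|\le C'd$. The constants depend only on $C^2$ bounds for the
metric. Unwrapping the tori and rescaling, we get $|\nabla e|\le C/r$ in
the end.

We will also need the following fact. If a closed curve $\gamma$ has
$e\cdot\dot\gamma>0$ everywhere, then
\begin{equation}
\label{transversal}
\oint_\gamma du_0>0.
\end{equation}
To prove it, approximate $\gamma$ by a polygon of short geodesics with the
same property, and move the vertices slightly. By Step 1 and the
convergence of $e_m$, for large $m$ and most positions of the vertices
$\alpha_m$ is positive along every edge. Then
$\oint du_0=\oint\alpha_m>0$.

Let $\tilde X$ be the infinite cyclic cover on which $u_0$ is real valued.
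It is connected, and so is its end. In $\tilde X$ no leaf meets a
transverse arc twice. Otherwise we could join the two points inside the
leaf and tilt that path slightly along $e$, which would produce a closed
transverse curve in $\tilde X$ and contradict (\ref{transversal}).

\medskip\noindent\emph{Step 3. The cover is a product.}
For smooth foliations this is due to \cite{BH}. We give the argument
because $e$ is only known to be Lipschitz. Let $x(\theta)$,
$\theta\in\mathbb R$, be a flow line of $e$ in $\tilde X$, and let
$\mathcal S_\theta$ be the leaf through $x(\theta)$. Transport a vector
$Y\perp e$ along the line by
$\nabla_\theta Y=-(Y\cdot\nabla_\theta e)\,e$, and consider the points
\begin{equation}
\label{slide}
\exp_{x(\theta)}Y(\theta)\in\mathcal S_\theta .
\end{equation}
The leaves are complete, so every point of a leaf has this form. For
almost every $\theta$, the $\theta$ derivative of (\ref{slide}) is given by
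a Jacobi field along a geodesic of $\mathcal S_\theta$ whose initial value
and initial derivative are normal to the leaf. Since the leaf is totally
geodesic, this field stays normal and equals $\phi_\theta\,e$.
Differentiating the relation $e\cdot\dot\gamma=0$ in $\theta$ gives
$|\dot\phi_\theta|\le{\rm Lip}(e)\,|\phi_\theta|$ along the geodesic. Hence
$\phi_\theta>0$, and (\ref{slide}) runs along a flow line of $e$.

It follows that two flow lines which meet a common leaf meet all the same
leaves. The unions of these leaves are open and are either disjoint or
equal, so there is only one of them. Thus every flow line meets every
leaf, and by Step 2 it does so exactly once. Sliding along the flow lines
is an isometry between leaves, because (\ref{slide}) has an isometric
differential at $Y=0$ and the flow line was arbitrary. We conclude that
$\tilde X=\mathcal S\times\mathbb R$, with
\begin{equation}
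\label{product}
\hat g=g_{\mathcal S}+\phi_\theta^2\,d\theta^2
\end{equation}
in locally bi-Lipschitz coordinates. Both $g_{\mathcal S}$ and $N$ are
independent of $\theta$. For almost every $\theta$ the function
$\phi_\theta$ is smooth on $\mathcal S$, since near each point a leaf
depends smoothly on one of its tangent planes. It is independent of
$\tau$, and $|\nabla^T\log\phi_\theta|\le C/r$ in the end.

\medskip\noindent\emph{Step 4. The leaves at infinity.}
Take any sequence of points with $r\to\infty$, unwrap the tori and rescale
by $1/r$. The metrics converge to the flat metric on
$(\mathbb R^{n+1}\setminus0)\times\mathbb R^{p+1}$. By the Lipschitz bound
a subsequence of the fields $e$ converges, and the leaves of the limit
$e_\infty$ are hyperplanes with the axis $x=0$ removed. Two hyperplanes
that are not parallel meet in codimension two, whereas the axis has
codimension $n+1\ge3$. Therefore $e_\infty$ is constant.

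Since $c_t>0$, the gradient of $N$ is asymptotically radial. By
(\ref{limit}), $e_\infty$ is orthogonal to every radial direction and has
no $x$ component. It has no $\tau$ component either. If a lattice vector
of $T^p$ has positive product with $e_\infty$, the corresponding straight
loop is transverse at large $r$, and by (\ref{transversal}) the vector has
positive product with $v$. This forces $e_\infty=v$. Hence
$e\to\partial_z$ at infinity.

So for large $r_1$ the lines along $\partial_z$ are transverse in the
region $r\ge r_1$ of $\tilde X$. A leaf which enters this region meets it
in a graph of small slope over $\{r\ge r_1\}\times T^{p-1}\times S^1_\tau$.
By Step 2 this graph is single valued and there is only one. Every leaf
does enter the region, because a flow line on which $N$ is close to $1$
stays in it and meets all leaves.

The deck transformation which raises $z$ by $L$ moves each graph strictly
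upward. It therefore acts on the line of leaves without fixed points, and
each leaf projects to a closed embedded hypersurface of $X$. In
particular, the part of a leaf with $r\le r_1$ is compact.

\medskip\noindent\emph{Step 5. The lapse of the foliation.}
Let $\nabla'$ and $\Delta'$ be the derivative and the Laplacian of a leaf
in $\Sigma$. The trace of the Jacobi equation is
$\Delta'\phi_\theta=-\mathrm{Ric}_g(e,e)\,\phi_\theta$. Because the leaf is
totally geodesic, $\Delta N=\Delta'N+\nabla^2N(e,e)$. Then (\ref{ricci})
and (\ref{limit}) give $\mathrm{Ric}_g(e,e)=-\Delta'N/N$, so
\begin{equation}
\Delta'\phi_\theta=\frac{\Delta'N}{N}\,\phi_\theta .
\end{equation}
The coefficients of this equation do not depend on $\theta$. The positive
ratio $f=\phi_\theta/\phi_{\theta'}$ of two solutions therefore satisfies
\[
\nabla'\cdot(\phi_{\theta'}^2\nabla'f)=0,
\]
and its normal derivative vanishes on the horizons, since it is smooth and
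$\tau$-independent on $\mathcal S$.

By the maximum principle, the extrema of $f$ on the compact part
$r\le\Lambda$ of the leaf are attained at $r=\Lambda$. Hence the minimum
of $f-\inf f$ at $r=\Lambda$ tends to zero. This cross section is
connected, and $|\nabla'\log\phi_{\theta'}|\le C/r$. After unwrapping the
tori and rescaling, Harnack's inequality bounds the maximum of $f-\inf f$
there by a fixed multiple of its minimum. So $f$ is constant.

We can thus choose a new parameter $u$ for which (\ref{product}) becomes
$g_{\mathcal S}+\phi^2du^2$, with $\phi$ independent of $u$. Translations
in $u$ preserve distances, so they form a smooth group of isometries
\cite{MS}. Its generator $\xi=\phi e$ is hypersurface orthogonal and
preserves $N$.

The deck transformation maps $\xi$ to a Killing vector pointing in the
same direction, and so it multiplies $\phi$ by a constant. It also
preserves the compact subsets $\{N\le N_1\}$ of $\mathcal S$, $N_1<1$.
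Comparing the maxima of $\phi$ on such a set shows that the constant is
one. Thus $\xi$ is defined on $\Sigma$. Finally, the closed form $e/\phi$
has constant periods on the tori at large $r$, where $e\to\partial_z$ and
$|\nabla\log\phi|\le C/r$. Hence $\phi$ tends to a constant, which we
normalize to one. This completes the proof of the following result.

\medskip\noindent{\bf Theorem 2.}
\emph{Consider a regular static solution obeying the strong energy
condition. If it is uniform along $z$, then (\ref{bound}) is an equality,
with $B$ the zero set of the Killing vector. Conversely, if there is no
bubble along $z$, $N$ is not constant and $\mathcal T=M-TS$, then the
solution is uniform along $z$.}

\section{Dyonic Solutions with $p$ Tensions}

Let us return to the theory of \cite{Yun}, on a rectangular torus, and
allow a different tension along each direction. We take
\begin{equation}
\label{family}
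ds^2=-e^{\frac{2(j+pk)}{p+1}}dt^2
+e^{\frac{2(j-k)}{p+1}}\sum_{i=1}^pe^{2l_i}dz_i^2
+e^{\frac{2(h-j)}{n-1}}\big(e^{2h}dy^2+d\Omega_n^2\big),
\end{equation}
where all functions depend on $y$ and $\sum_il_i=0$. The $l_i$ drop out of
the volume element and of the field strengths. They only add
$-\frac12\sum_il_i'^{\,2}$ to the reduced Lagrangian of \cite{Yun}, so
that
\begin{equation}
e^{-h}=\frac{n-1}{\lambda}\sinh\lambda y,\quad
e^{-j}=\frac{(n-1)q}{\mu}\sinh(\mu y+y_0),\quad
k=-\nu y,\quad l_i=-\sigma_iy,
\end{equation}
with
\begin{equation}
\frac{n}{n-1}\lambda^2=\frac{n+p}{(n-1)(p+1)}\mu^2+\frac{p}{p+1}\nu^2
+\sum_i\sigma_i^2 .
\end{equation}
Here $q$ is the combined electric and magnetic charge of \cite{Yun}, and
$y_0$ is fixed by $j(0)=0$. Solutions of this type are known \cite{IM}.
Most of them are singular, and our question is whether they can be the
far field of a regular solution with less symmetry.

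Infinity is at $y\simeq r^{1-n}/(n-1)\to0$, and
$\log(N/|\partial_{z_i}|)=-(\nu-\sigma_i)\,y$. Then (\ref{diff}) gives
$8\pi G\,(M-\mathcal T_{ii})=\Omega_nV(\nu-\sigma_i)$. By Theorem 1, any
regular static solution which obeys (\ref{sec}) and has the same mass and
tensions must satisfy
\begin{equation}
\label{fill}
\sum_H\kappa_HA_H-2\pi\mathcal A(B_i)\le\Omega_nV\,(\nu-\sigma_i)
\end{equation}
for each $i$ and each bubble surface $B_i$ for $z_i$. Thus a solution with
$\sigma_i>\nu$ has no regular interior in which $z_i$ remains a circle
coordinate, whatever matter obeying (\ref{sec}) is added. Every regular
interior contains a bubble, and
\begin{equation}
\mathcal A(B_i)\ge\frac{\Omega_nV}{2\pi}\,(\sigma_i-\nu).
\end{equation}
If $\sigma_i\le\nu$ for all $i$, then (\ref{fill}) limits the horizons of
an interior without bubbles by
$\sum_H\kappa_HA_H\le\Omega_nV\min_i(\nu-\sigma_i)$.

The regular black brane has $\lambda=\mu=\nu$ and $\sigma_i=0$. It is
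uniform in every direction and saturates the bound. This includes the
nonextremal $M2$-brane ($n=7$, $p=2$) and $M5$-brane ($n=4$, $p=5$).
Exchanging the roles of $t$ and $z_1$ gives another member of the family,
which is smooth for a suitable period of $z_1$. It is a charged bubble,
and it also saturates the bound.

As a check, take $n=2$ and $p=1$. The two solutions are then the magnetic
black string and the topological star \cite{BaH},
\begin{equation}
ds^2=-f_S\,dt^2+f_B\,dz^2+\frac{dr^2}{f_Sf_B}+r^2d\Omega_2^2,\qquad
f_{S,B}=1-\frac{r_{S,B}}{r},
\end{equation}
for which $M-\mathcal T=L(r_S-r_B)/4G$. If $r_S>r_B$, the horizon has
$\kappa_H=\sqrt{1-r_B/r_S}/2r_S$ and $A_H=4\pi r_S^2L\sqrt{1-r_B/r_S}$, so
$TS=L(r_S-r_B)/4G$. If $r_B>r_S$, smoothness requires
$L=4\pi r_B^{3/2}/\sqrt{r_B-r_S}$, and
$\mathcal A=4\pi r_B^2\sqrt{1-r_S/r_B}=L(r_B-r_S)$. In both cases
(\ref{bound}) is an equality.

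Finally, a single relation recovers all the translations assumed in
\cite{Yun,GIS}. Suppose that there is no bubble along any circle, that
$N$ is not constant, and that
\begin{equation}
\label{trace}
\sum_i\mathcal T_{ii}=p\,(M-TS).
\end{equation}
By Theorem 1 this forces $\mathcal T_{ij}=(M-TS)\delta_{ij}$, and Theorem
2 gives a Killing vector $\xi_v$ for each circle direction $v$. Equation
(\ref{local}) with $Z=\xi_v/|\xi_v|$ reads
$\nabla\cdot(N\nabla\log|\xi_v|)=NR_{00}$. By the maximum principle on $X$,
all the $\xi_v$ have the same norm $\phi$. They depend linearly on $v$,
since a Killing vector that tends to zero in the end vanishes. Hence
$\xi_v\cdot\xi_{v'}=\phi^2\,v\cdot v'$. The forms $\xi_v/\phi^2$ are closed,
so locally
\begin{equation}
ds^2=-N^2dt^2+\phi^2\sum_{i=1}^pdu_i^2+g_\perp,
\end{equation}
with $N$, $\phi$ and the transverse metric $g_\perp$ independent of the
$u_i$. For a single brane charge, this is the form of the metric from
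which the uniqueness theorem of \cite{GIS} starts.

\section{Discussions}

In this paper, we have shown that the special tension found in
\cite{Yun} is the extreme case of an inequality which needs no spatial
symmetry. Without bubbles, a static charged brane has
$\mathcal T\le M-TS$, and the inequality is strict unless the brane is
uniform. This applies in particular to nonuniform magnetic strings such
as those of \cite{MK}. Any excess of tension over $M-TS$ requires a bubble
whose redshifted area is at least $4G$ times that excess. Combining the
two theorems also shows that the bubble of a uniform solution, such as a
topological star, has no more redshifted area than any bubble surface for
the same circle.

Several questions remain. We have proved that saturation implies
uniformity only when there is no bubble. We have given necessary
conditions for a singular solution (\ref{family}) to have a regular
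interior, but have not constructed such interiors. A charge that is
smeared along $z$ violates (\ref{null}), so the bound is strict for smeared
branes, and a sharp version would have to involve their chemical
potentials. It would also be interesting to include rotation, and to know
whether the null energy condition is enough.

\end{document}
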